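\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amsfonts,amsthm,bm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Asymptotically optimal remote preparation of an arbitrary qubit from a partially entangled state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the classical cost of exact, deterministic remote state preparation (RSP) of a pure or mixed qubit in the limit of weak entanglement. If the shared two-qubit state has smaller Schmidt weight $\lambda$, the least number of messages is $2\pi/(\sqrt{27}\lambda)+O(\lambda^{-2/3})$. In this limit our scheme saves at least one bit over that of Hua and Chen, and no scheme can save more than ours, even with free communication from the receiver to the sender. A second scheme, given in closed form, lowers the entanglement requirement at each of the costs from 3 to 12 bits that Hua and Chen tabulated. We also prove that 2 bits never suffice for a partially entangled pair of qubits, and that no finite-dimensional resource brings the one-way cost below 2 bits. The latter statement is Lo's conjecture for one qubit, previously known for oblivious schemes and for a single Bell pair.
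\end{abstract}
\maketitle

\section{Introduction}

Shared entanglement allows a finite classical message to deliver any one of a continuum of quantum states. In teleportation~\cite{tele}, a Bell pair and 2 bits deliver a qubit about which the sender, Alice, knows nothing. In remote state preparation (RSP)~\cite{lo,pati,bennett}, she has a description of the state that Bob should receive. This knowledge allows exact delivery even through a partially entangled pair, and the question becomes how long her message must be.

Ye, Zhang and Guo~\cite{ye} showed that a finite message is enough. Berry~\cite{berry} gave an explicit scheme, which was optimized in Ref.~\cite{hua14}. For a qubit it covers the Bloch sphere by $M$ caps, names a cap containing the target, and spends 2 more bits inside that cap, for a total of $4M$ messages. Hua and Chen~\cite{hua16} handled two antipodal caps at once, reducing the total to $2M$, and included mixed targets. Berry's lower bound applies only to schemes of his own type, and he left open how much a general scheme could save. The nearly optimal bounds of Refs.~\cite{bhlsw,bnr,kundu} concern protocols that are allowed an error, and do not determine this exact cost.

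For plentiful entanglement, Lo~\cite{lo} conjectured that RSP costs as much as teleportation. Leung and Shor~\cite{leung} proved this for exact schemes that are oblivious to Bob. Hayashi, Hashimoto and Horibe~\cite{hayashi} removed obliviousness for a qubit, assuming that the resource is one Bell pair. An assumption of this kind can matter. For real targets of high dimension, Lalonde~\cite{lalonde} recently used a very large entangled state to reach a cost that projective schemes miss when the resource has the dimension of the target.

In Sec.~\ref{secii} we give a scheme in which neighboring caps cooperate, so that asymptotically one message per cap is enough. We also give a variant for small costs. In Sec.~\ref{seciii} we prove that every scheme needs one message per cap, which fixes the optimal cost up to a vanishing number of bits. There we also compare our schemes with that of Ref.~\cite{hua16} and state the two results on the 2-bit threshold, whose proofs are in the Appendix. Section~\ref{seciv} concludes.

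\section{Remote preparation with one message per cap}
\label{secii}

Up to local unitaries, an entangled pure state of two qubits is
\begin{equation}
\ket{r}=\sqrt{1-\lambda}\ket{00}+\sqrt{\lambda}\ket{11},\qquad 0<\lambda\le\tfrac12 .
\end{equation}
Its entanglement is the binary entropy $h(\lambda)$. Logarithms are to base 2, and we put
\begin{equation}
s=1-2\lambda=\cos\theta,\qquad \kappa=\frac{2\pi}{\sqrt{27}}\approx1.209 .
\end{equation}
We write $\ket{\bm n}$ for the pure state with Bloch vector $\bm n$, and $d$ for angular distance on the Bloch sphere. Bob's reduced state $\rho_B$ has Bloch vector $s\bm z$, where $\bm z=(0,0,1)$. Vectors orthogonal to $\bm z$ are called horizontal.

In a scheme with $N$ messages, Alice performs a positive operator valued measurement (POVM) $\{M_m\}_{m=1}^N$ that depends on the target, and sends the outcome $m$. Bob applies a channel $\Lambda_m$ that does not depend on the target. His unnormalized conditional states $\tau_m\ge0$ satisfy
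\begin{equation}
\sum_m\tau_m=\rho_B ,
\label{eqsum}
\end{equation}
and we require $\sum_m\Lambda_m(\tau_m)$ to equal the target. A pure target is then obtained exactly for every message that occurs. The same definition, including Eq.~(\ref{eqsum}), applies to any other resource state. As in Refs.~\cite{berry,hua16}, the cost is $\log N$ bits and the message may be correlated with the target. Let $N(\lambda)$ be the least $N$ with which every pure qubit can be prepared from $\ket r$.

We start from the RSP condition of Refs.~\cite{hayashi,ye}. Suppose that rotations $R_1,\dots,R_N$ satisfy
\begin{equation}
s\bm z\in P(\bm n):=\operatorname{conv}\{R_1\bm n,\dots,R_N\bm n\}
\label{eqhull}
\end{equation}
for every unit vector $\bm n$. Then $\rho_B=\sum_mp_m\rho_m$, with probabilities $p_m$ and $\rho_m=\ket{R_m\bm n}\bra{R_m\bm n}$. The operators
\begin{equation}
M_m=p_m\,\rho_B^{-1/2}\rho_m^T\rho_B^{-1/2}
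\label{eqpovm}
\end{equation}
form a POVM and give $\tau_m=p_m\rho_m$. Bob obtains $\ket{\bm n}$ by undoing $R_m$.

Note that $P(-\bm n)=-P(\bm n)$. Hence, if every $P(\bm n)$ contains a point $t\bm z$ with $t\ge s$, every $P(\bm n)$ contains the whole segment from $-s\bm z$ to $s\bm z$.

The earlier schemes solve Eq.~(\ref{eqhull}) within separate groups of four rotations. The following lemma lets us dispense with these groups.

\begin{lemma}
\label{lemcover}
Let $\theta<\pi/2$. Suppose that for all unit vectors $\bm n,\bm u$ with $d(\bm u,\bm z)\le\theta$ there is an $m$ with $d(\bm u,R_m\bm n)\le\theta$. Then Eq.~(\ref{eqhull}) holds for every $\bm n$.
\end{lemma}

\begin{proof}
By the separating hyperplane theorem, it suffices to show that
\begin{equation}
\max_m\,\bm u\cdot R_m\bm n\ge s\,\bm u\cdot\bm z
\label{eqsupport}
\end{equation}
for all unit vectors $\bm u,\bm n$. Write $\bm u=\cos\gamma\,\bm z+\sin\gamma\,\bm e$, with $0\le\gamma\le\pi$ and $\bm e$ a horizontal unit vector. For $\gamma\le\theta$, the left side is at least $\cos\theta=s$ by hypothesis.

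For $\theta<\gamma\le\pi/2$, put $\bm u'=\cos\theta\,\bm z+\sin\theta\,\bm e$ and choose $\bm v=R_m\bm n$ within $\theta$ of $\bm u'$. Since $d(\bm u',\bm e)=\pi/2-\theta$, we have $\bm e\cdot\bm v\ge0$. Therefore
\begin{equation*}
\bm u\cdot\bm v=\frac{\cos\gamma}{\cos\theta}\,\bm u'\cdot\bm v+\frac{\sin(\gamma-\theta)}{\cos\theta}\,\bm e\cdot\bm v\ge\cos\gamma ,
\end{equation*}
which implies Eq.~(\ref{eqsupport}).

For $\gamma>\pi/2$, the previous cases applied to $(-\bm u,-\bm n)$ show that the left side is nonnegative, while the right side is negative.
\end{proof}

\begin{theorem}
\label{thupper}
As $\lambda\to0$, every pure qubit can be prepared from $\ket r$ with at most $\kappa/\lambda+O(\lambda^{-2/3})$ messages, Bob's operations being unitary.
\end{theorem}

\begin{proof}
\emph{Rotations about horizontal axes.} For a horizontal vector $\bm x$, let $g_{\bm x}=\exp A_{\bm x}$, where $A_{\bm x}\bm v=(\bm z\times\bm x)\times\bm v$. This rotation tilts $\bm z$ toward $\bm x$ by the angle $|\bm x|$. The map $\bm x\mapsto g_{\bm x}\bm z$ is injective for $|\bm x|<\pi$, and its Jacobian is $\sin|\bm x|/|\bm x|$. We need two more properties.

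(i) For every unit vector $\bm v$, $d(g_{\bm x}\bm v,g_{\bm y}\bm v)\le|\bm x-\bm y|$. Indeed, let $A(t)=A_{\bm x}+tA_{\bm y-\bm x}$. The derivative of $e^{A(t)}$ is $\int_0^1e^{qA(t)}A_{\bm y-\bm x}e^{(1-q)A(t)}dq$, whose norm is at most $|\bm x-\bm y|$. This bounds the length of the path $e^{A(t)}\bm v$, $0\le t\le1$.

(ii) For all unit vectors $\bm u,\bm v$ there is an $\bm x$ with $|\bm x|\le\pi$ and $g_{\bm x}\bm u=\bm v$. Indeed, some horizontal axis is orthogonal to $\bm u-\bm v$. The two vectors have equal components along this axis, so a rotation about it takes one to the other.

\emph{The messages.} Let $w=\theta^{1/3}$, with $\theta$ small enough that $w+3\theta<\pi/2$. Take a maximal set of sites on the sphere with mutual distances at least $w$. The caps of radius $w/2$ about the sites do not overlap, so there are at most $\csc^2(w/4)$ sites. By maximality, each Voronoi cell $Q$ lies within distance $w$ of its site. Choose a rotation $F_Q$ taking $\bm z$ to that site.

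Tile the horizontal plane by regular hexagons of circumradius $\theta$. For each cell $Q$, keep the hexagon centers $\bm y$ with
\begin{equation}
|\bm y|\le w+2\theta,\qquad d(F_Qg_{\bm y}\bm z,\,Q)\le2\theta .
\label{eqkeep}
\end{equation}
Each kept pair $(Q,\bm y)$ is one message, with rotation
\begin{equation}
R_{Q,\bm y}=(F_Qg_{\bm y})^{-1}.
\label{eqrot}
\end{equation}

\emph{Exactness.} Let $\bm n\in Q$ and $d(\bm u,\bm z)\le\theta$. By (ii), $F_Qg_{\bm x}\bm u=\bm n$ for some $|\bm x|\le\pi$. Then $d(F_Qg_{\bm x}\bm z,\bm n)\le\theta$, and so
\begin{equation*}
|\bm x|=d(F_Q\bm z,F_Qg_{\bm x}\bm z)\le w+\theta .
\end{equation*}
Let $\bm y$ be the center of a hexagon containing $\bm x$. Since $|\bm x-\bm y|\le\theta$, property (i) shows that $\bm y$ satisfies Eq.~(\ref{eqkeep}). It also gives
\begin{equation*}
d(\bm u,R_{Q,\bm y}\bm n)=d(F_Qg_{\bm y}\bm u,F_Qg_{\bm x}\bm u)\le\theta .
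\end{equation*}
By Lemma~\ref{lemcover}, the scheme prepares every pure qubit exactly.

\emph{Counting.} Put $\varrho=w+3\theta$. The hexagons kept for $Q$ have area $\sqrt{27}\,\theta^2/2$ each and lie in the disk $|\bm x|\le\varrho$. The map $\bm x\mapsto F_Qg_{\bm x}\bm z$ sends their union injectively into the $3\theta$-neighborhood of $Q$, with Jacobian at least $\sin\varrho/\varrho$.

The cell $Q$ is a convex spherical polygon inside a cap of radius $w$, so its perimeter $\ell$ is at most $2\pi w$. If its area is $|Q|$, the spherical Steiner formula gives the area of its $\epsilon$-neighborhood as
\begin{equation*}
|Q|\cos\epsilon+\ell\sin\epsilon+2\pi(1-\cos\epsilon)\le|Q|+\ell\epsilon+\pi\epsilon^2 .
\end{equation*}
Taking $\epsilon=3\theta$ and summing over the cells, we find
\begin{align*}
N&\le\frac{2}{\sqrt{27}\,\theta^2}\,\frac{\varrho}{\sin\varrho}\left[4\pi+\frac{6\pi w\theta+9\pi\theta^2}{\sin^2(w/4)}\right]\\
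&=\frac{4\kappa}{\theta^2}\left[1+O(\theta^{2/3})\right].
\end{align*}
The theorem follows from $\lambda=\sin^2(\theta/2)$.
\end{proof}

A mixed qubit can be written as $q\ket{\bm n}\bra{\bm n}+(1-q)\ket{-\bm n}\bra{-\bm n}$. Alice prepares it by using her POVM for $\bm n$ with probability $q$ and her POVM for $-\bm n$ otherwise. As in Ref.~\cite{hua16}, the mixed state is Bob's output averaged over the messages. This gives the following corollary.

\begin{corollary}
A scheme that prepares all pure qubits also prepares all mixed qubits with the same set of messages.
\end{corollary}

The error term in Theorem~\ref{thupper} is large unless $\lambda$ is very small. For moderate costs it is better to arrange the rotations along circles of latitude, a layout also used for the point sets of Koay~\cite{koay}.

\begin{theorem}
\label{throws}
Let $L\ge2$ be an integer, $\beta=\pi/(2L)$ and $0<\alpha<\pi/2$. For $i=1,\dots,L$, let $\vartheta_i=(2i-1)\beta$, let $\mu_i$ be the maximum of $\sin\vartheta$ on $|\vartheta-\vartheta_i|\le2\beta$, and let $k_i\ge3$ be an integer with
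\begin{equation}
\cot(\pi/k_i)\ge\mu_i\cot\alpha .
\label{eqk}
\end{equation}
If $s\le\cos\alpha\cos\beta$, then $N(\lambda)\le4+\sum_ik_i$. In particular,
\begin{equation}
N(\lambda)\le\pi\cot\alpha\,(\csc\beta+2)+3L+4 .
\label{eqrows}
\end{equation}
\end{theorem}

\begin{proof}
Let $Y(\varphi)$ and $Z(\varphi)$ be the rotations by $\varphi$ about the second and third axes. We use the rotations $Y(-\vartheta_i)Z(2\pi j/k_i)$, $1\le j\le k_i$, together with the identity and the three half-turns about the coordinate axes. The last four put $\pm n_3\bm z$ in $P(\bm n)$, which settles the case $|n_3|\ge\cos\alpha\cos\beta$.

Otherwise $n_3=\cos\alpha\cos\vartheta$ with $\beta<\vartheta<\pi-\beta$, so that $\vartheta_i\le\vartheta\le\vartheta_{i+1}$ for some $i$. Put $\bm v=\cos\alpha\,(\sin\vartheta,0,\cos\vartheta)$. The points $Z(2\pi j/k)\bm n$ span a regular $k$-gon at the height of $\bm v$, with inradius
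\begin{equation*}
\cos(\pi/k)\sqrt{\sin^2\alpha+\cos^2\alpha\sin^2\vartheta}.
\end{equation*}
This is at least $\cos\alpha\sin\vartheta$ when $\cot(\pi/k)\ge\sin\vartheta\cot\alpha$. By Eq.~(\ref{eqk}), the polygon contains $\bm v$ for both $k=k_i$ and $k=k_{i+1}$.

Thus $P(\bm n)$ contains $Y(-\vartheta_i)\bm v$ and $Y(-\vartheta_{i+1})\bm v$. These vectors have length $\cos\alpha$, enclose the angle $2\beta$, and have the direction $\bm z$ between them. The segment joining them meets the third axis at a height of at least $\cos\alpha\cos\beta$. This proves Eq.~(\ref{eqhull}).

Finally, $\cot x\ge1/x-2/\pi$ on $(0,\pi/2]$, so $k_i=\lceil\pi\mu_i\cot\alpha\rceil+2$ is admissible. For either parity of $L$,
\begin{equation*}
\sum_{i=1}^L\mu_i=2+\sum_{i=2}^{L-1}\sin\vartheta_i\le2+\csc\beta ,
\end{equation*}
and Eq.~(\ref{eqrows}) follows.
\end{proof}

Both schemes can be summarized in two stages, once the parties have agreed on the rotations of Eq.~(\ref{eqrot}) or of Theorem~\ref{throws}.

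Stage 1. Alice draws $\ket{\bm n}$ from the spectral decomposition of the target. She finds probabilities with $\sum_mp_mR_m\bm n=s\bm z$ and performs the POVM~(\ref{eqpovm}). By Carath\'eodory's theorem, at most four of the $p_m$ need be nonzero.

Stage 2. She sends the outcome $m$, and Bob applies the unitary that implements $R_m^{-1}$.

\section{Classical communication cost}
\label{seciii}

In Refs.~\cite{berry,hua14,hua16}, a covering of the sphere is an ingredient of the scheme. We now show that every scheme gives rise to one. We use the theorem of Fejes T\'oth~\cite{toth} that a covering of the sphere by at least three congruent caps has density greater than $\kappa$. A cap of radius $\theta$ occupies the fraction $\lambda$ of the sphere. For $\theta<\pi/2$, a covering therefore has more than $\kappa/\lambda$ caps.

We also consider two-way schemes with finitely many rounds, in which each local operation has countably many outcomes and Bob's messages are free. Such a scheme is said to use $N$ messages if, whenever Bob's replies are fixed as functions of the conversation so far, Alice has at most $N$ possible message sequences. This holds, for example, if she always sends at most $\log N$ bits in total.

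\begin{theorem}
\label{thlower}
Let $\lambda<1/2$. Suppose that every pure qubit can be prepared with $N$ messages by either

(a) a one-way scheme with any resource for which $\rho_B$ has an eigenvalue of at least $1-\lambda$, or

(b) a two-way scheme with the resource $\ket r$.

\noindent Then $N$ caps of radius $\theta$ cover the sphere, so $N>\kappa/\lambda$.
\end{theorem}

\begin{proof}
(a) Let $\ket0$ be an eigenvector for that eigenvalue, and let $\bm b_m$ be the Bloch vector of $\Lambda_m(\ket0\bra0)$. Fix a target $\ket{\bm n}$. By Eq.~(\ref{eqsum}), $\rho_B$ is a mixture of eigenvectors of the $\tau_m$. Hence the support of some $\tau_m$ contains a unit vector $\ket\chi$ with
\begin{equation}
|\langle0|\chi\rangle|^2\ge1-\lambda .
\label{eqchi}
\end{equation}
Let $T=\Lambda_m^*(\ket{\bm n}\bra{\bm n})$, where $\Lambda_m^*$ is the adjoint channel. We have $0\le T\le I$, and exactness gives $\bra\chi T\ket\chi=1$. It follows that $T\ge\ket\chi\bra\chi$, so
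\begin{equation*}
\tfrac12(1+\bm b_m\cdot\bm n)=\bra0T\ket0\ge1-\lambda .
\end{equation*}
Thus $\bm b_m\cdot\bm n\ge s>0$, and $\bm n$ is within $\theta$ of $\bm b_m/|\bm b_m|$. These centers do not depend on the target.

(b) Refine each of Bob's operations, including the last, into outcomes with one Kraus operator each. Since the target is pure, every refined branch that occurs still yields it exactly. Let $B$ be the product of Bob's Kraus operators so far, and let $a_j=\|B\ket j\|^2$ for $j=0,1$. Call $B$ good if $a_0\ge a_1$ and $a_0>0$.

The initial $B=I$ is good. Each operation of Bob preserves $a_0$ and $a_1$ when summed over its outcomes, so a good $B$ has a good successor. Fix such an outcome at each of his turns. This choice is independent of the target. It leaves at most $N$ branches $m$, each with a good operator $B_m$ from Bob's initial qubit to his output qubit.

Fix a target $\ket{\bm n}$. No outcome of Alice has been removed, so her effects along these branches sum to the identity. The states $\tau_m$ that they induce on Bob's initial qubit therefore satisfy Eq.~(\ref{eqsum}). Choose $m$ and $\ket\chi$ as in Eq.~(\ref{eqchi}). By exactness, $\ket v=B_m^\dagger\ket{-\bm n}$ is orthogonal to $\ket\chi$, whence
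\begin{equation*}
(1-\lambda)|\langle0|v\rangle|^2\le\lambda|\langle1|v\rangle|^2 .
\end{equation*}
Equivalently, $\bra{-\bm n}W_m\ket{-\bm n}\le0$, where
\begin{equation*}
W_m=B_m\big[(1-\lambda)\ket0\bra0-\lambda\ket1\bra1\big]B_m^\dagger .
\end{equation*}
Write $W_m=(tI+\bm b_m\cdot\bm\sigma)/2$. Because $B_m$ is good,
\begin{align*}
t&=(1-\lambda)a_0-\lambda a_1\ge sa_0,\\
|\bm b_m|&\le(1-\lambda)a_0+\lambda a_1\le a_0 .
\end{align*}
So $\bm b_m\cdot\bm n\ge t\ge s|\bm b_m|$ with $t>0$. Again $\bm n$ is within $\theta$ of the fixed center $\bm b_m/|\bm b_m|$.
\end{proof}

\begin{corollary}
\label{corcost}
With or without communication from Bob, the least cost of preparing an arbitrary qubit from $\ket r$ is
\begin{equation}
\log\frac1\lambda+\log\frac{2\pi}{\sqrt{27}}+O(\lambda^{1/3})
\label{eqcost}
\end{equation}
bits as $\lambda\to0$. Among pure resources of any Schmidt rank with entanglement entropy at most $E$, the least one-way cost as $E\to0$ is
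\begin{equation*}
\log\frac1E+\log\log\frac1E+\log\frac{2\pi}{\sqrt{27}}+o(1).
\end{equation*}
\end{corollary}

\begin{proof}
Equation~(\ref{eqcost}) combines Theorems~\ref{thupper} and~\ref{thlower}. For $E<1$, define $\lambda<1/2$ by $h(\lambda)=E$. The largest Schmidt weight $p$ of an admissible resource satisfies $p\ge2^{-E}>1/2$ and $h(p)\le E$, so $p\ge1-\lambda$. Theorem~\ref{thlower}(a) applies, and $\ket r$ attains its bound asymptotically. It remains to use $1/\lambda=(1+o(1))E^{-1}\log(1/E)$.
\end{proof}

The scheme of Hua and Chen uses $4K$ messages and requires $2K$ caps of radius $\theta$ to cover the sphere. However the caps are placed, it needs more than $2\kappa/\lambda$ messages. Berry's scheme likewise needs more than $4\kappa/\lambda$. Theorem~\ref{thupper} thus saves at least 1 and 2 bits, respectively, in the limit $\lambda\to0$. The reason is that the horizontal components in Eq.~(\ref{eqhull}) cancel between rotations belonging to neighboring caps, so no cap needs a second rotation.

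Table~\ref{table1} makes the comparison at a fixed cost of $b$ bits. For $b\ge4$, our entry is $h[(1-\cos\alpha\cos\beta)/2]$, with the following parameters in Theorem~\ref{throws}.
\begin{itemize}
\item For $b=4$: $L=3$, $\alpha=\pi/4$ and all $k_i=4$.
\item For $b=5$: $L=4$, $\alpha=\pi/7$ and all $k_i=7$.
\item For $b=6$: $L=6$, $\alpha=\pi/11$ and $(k_i)=(8,11,11,11,11,8)$.
\item For $b\ge7$: $L=\lfloor2^{(b-1)/2}\rfloor$, with $\alpha$ chosen to make the right side of Eq.~(\ref{eqrows}) equal to $2^b$.
\end{itemize}

For $b=3$, let $\bm c_1,\dots,\bm c_4$ be the vertices of a regular tetrahedron inscribed in the sphere. Choose $R_m$ with $R_m\bm c_m=\bm z$, and use the eight rotations $R_m$ and $Z(\pi)R_m$. Then $P(\bm n)$ contains each point $(\bm c_m\cdot\bm n)\bm z$. The tetrahedron has inradius $1/3$, so $\max_m\bm c_m\cdot\bm n\ge1/3$. Hence
\begin{equation}
N(\lambda)\le8\qquad\text{for }\lambda\ge1/3 .
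\label{eqeight}
\end{equation}

\begin{table*}
\begin{tabular}{l|cccccccccc}
\hline\hline
Cost $b$ in bits&3&4&5&6&7&8&9&10&11&12\\
\hline
Hua and Chen~\cite{hua16}&1&0.744&0.503&0.236&0.156&0.0950&0.0565&0.0333&0.0183&0.0101\\
This work&0.919&0.710&0.416&0.227&0.150&0.0754&0.0387&0.0206&0.0107&0.0057\\
Necessary for any scheme&0.612&0.386&0.232&0.135&0.0771&0.0432&0.0240&0.0131&0.0071&0.0038\\
\hline\hline
\end{tabular}
\caption{Entanglement $h(\lambda)$ required to prepare an arbitrary qubit with $b$ bits. Our entries are the closed expressions given in the text, rounded up. The last row is $h(\kappa/2^b)$ from Theorem~\ref{thlower}, rounded down.}
\label{table1}
\end{table*}

Four caps cover the sphere as soon as $\lambda\ge1/3$, so Theorem~\ref{thlower} does not exclude a 2-bit scheme for a partially entangled pair. Nor does it apply to large maximally entangled states. The next theorem, proved in the Appendix, deals with both cases.

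\begin{theorem}
\label{thtwo}
(a) Let the resource be any pure or mixed state for which $\rho_B$ has finite rank. Every one-way scheme that prepares all pure qubits uses at least four messages.

(b) If $\lambda<1/2$, then $N(\lambda)\ge5$.
\end{theorem}

Part (a) allows arbitrary decoding channels and does not assume obliviousness. Part (b), together with teleportation and Eq.~(\ref{eqeight}), determines the one-way cost in whole bits near maximal entanglement.

\begin{corollary}
The cost $\lceil\log N(\lambda)\rceil$ equals 2 for $\lambda=1/2$ and equals 3 for $1/3\le\lambda<1/2$.
\end{corollary}

\section{Conclusions}
\label{seciv}

For a weakly entangled pair, the number of messages needed for exact RSP of a qubit is asymptotically the number of caps in a thinnest covering of the Bloch sphere. This answers Berry's question about general schemes in the qubit case, up to a vanishing number of bits. The optimum is reached with a POVM of at most four outcomes for each pure target and a single rotation by Bob. At the other end of the trade-off, the 2 bits of teleportation cannot be reduced by any finite-dimensional resource, and they are insufficient for every partially entangled pair of qubits.

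We have not found $N(\lambda)$ exactly for $\lambda<1/2$, and we do not claim that the error term in Theorem~\ref{thupper} is sharp. The proof of Theorem~\ref{thtwo}(a) uses dimension counting, so it leaves open whether three messages suffice with a resource of infinite Schmidt rank.

\section*{Appendix: Schemes with three or four messages}

Let $\mathcal H$ be the support of $\rho_B$ and $D=\dim\mathcal H$. Write $\Lambda_m(X)=\operatorname{tr}_{\mathcal E_m}V_mXV_m^\dagger$, where $V_m:\mathcal H\to\mathbb C^2\otimes\mathcal E_m$ is an isometry and $\mathcal E_m$ is finite-dimensional. For $\phi\in\mathbb C^2$ define
\begin{equation*}
G_m(\phi)=V_m^\dagger(\phi\otimes\mathcal E_m).
\end{equation*}
This is the range of the positive operator $T_m(\phi)=V_m^\dagger(\ket\phi\bra\phi\otimes I)V_m$. When the target is orthogonal to $\phi$, exactness gives $\operatorname{tr}[\tau_mT_m(\phi)]=0$, that is,
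\begin{equation}
\tau_mv=0\qquad\text{for all }v\in G_m(\phi).
\label{eqkill}
\end{equation}
Since $V_m^\dagger$ is onto, linearly independent $\phi,\phi'$ satisfy
\begin{equation}
G_m(\phi)+G_m(\phi')=\mathcal H .
\label{eqspan}
\end{equation}

Put $\phi_\zeta=\ket0+\zeta\ket1$ and $G_m(\zeta)=G_m(\phi_\zeta)$. We call a statement generic if it holds for all but finitely many $\zeta\in\mathbb C$. The space $G_m(\phi)$ is the range of a matrix that is linear in $\phi$. So $\dim G_m(\zeta)$ generically equals $r_m=\max_\phi\dim G_m(\phi)$. By Eq.~(\ref{eqspan}), $r_m\ge D/2$.

The following lemma extends the reduction to unitary decoding in Ref.~\cite{hayashi}.

\begin{lemma}
\label{lemunitary}
If $r_m=D/2$, then $V_m$ can be taken to be a unitary onto $\mathbb C^2\otimes\mathbb C^{D/2}$.
\end{lemma}

\begin{proof}
For an orthonormal basis $\phi,\phi'$, the operators $T_m(\phi)$ and $T_m(\phi')$ have rank at most $D/2$ and sum to $I$. Each therefore has only the eigenvalues 0 and 1. It follows that the projector $\ket\phi\bra\phi\otimes I$ either fixes or annihilates $V_mv$ for every eigenvector $v$ of $T_m(\phi)$. So the range of $V_m$ is invariant under all these projectors, and hence under all operators on the first factor. It thus has the form $\mathbb C^2\otimes\mathcal E'$, with $\dim\mathcal E'=D/2$.
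\end{proof}

We use two standard facts. First, for a matrix polynomial in $\zeta$, Cramer's rule gives finitely many polynomial vectors that lie in its kernel for all $\zeta$ and span it generically. Second, if a polynomial $f$ in two variables satisfies $f(\bar\zeta,\zeta)=0$ for all $\zeta$, then $f(\bar\zeta,\zeta')=0$ for all $\zeta,\zeta'$. The quadratic case of this polarization argument was used in Refs.~\cite{hayashi,lalonde}.

\begin{proof}[Proof of Theorem~\ref{thtwo}(a)]
Adding unused messages if necessary, suppose that $N=3$. Introduce the second inner product $(v,v')_B=\bra v\rho_B\ket{v'}$ on $\mathcal H$. Daggers will still refer to the original inner product.

\emph{Step 1: the spaces $G_m(\zeta)$ are generically pairwise complementary.} By Eqs.~(\ref{eqsum}) and~(\ref{eqkill}),
\begin{equation*}
(v,v')_B=0\quad\text{for }v\in G_1(\zeta)\cap G_2(\zeta),\ v'\in G_3(\zeta).
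\end{equation*}
Apply the first fact to the equation $V_1^\dagger(\phi_\zeta\otimes a_1)=V_2^\dagger(\phi_\zeta\otimes a_2)$. It gives polynomial vectors $v(\zeta)\in G_1(\zeta)\cap G_2(\zeta)$ that span the intersection generically. Taking $v'=V_3^\dagger(\phi_\zeta\otimes a)$ and polarizing, we get $(v(\zeta),G_3(\zeta'))_B=0$ for all $\zeta,\zeta'$. Equation~(\ref{eqspan}) then forces $v(\zeta)=0$.

The same holds for the other two pairs. Hence $r_m+r_{m'}\le D$ for $m\ne m'$, so every $r_m$ equals $k=D/2$. This proves the claim. By Lemma~\ref{lemunitary}, we may take all three $V_m$ to be unitaries onto $\mathbb C^2\otimes\mathbb C^k$.

\emph{Step 2: one operator relates the three spaces for all generic $\zeta$.} Call $(v_1,v_2,v_3)$ balanced at $\zeta$ if $v_m\in G_m(\zeta)$ and $v_1+v_2+v_3=0$. For the target orthogonal to $\phi_\zeta$, such a triple satisfies $\tau_3v_1=-\tau_3v_2$. Two triples balanced at the same $\zeta$ therefore obey
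\begin{equation*}
(v_1,v_2')_B=\bra{v_1}\tau_3\ket{v_2'}=\bra{v_2}\tau_3\ket{v_1'}=(v_2,v_1')_B .
\end{equation*}
Let $\Omega\subset\mathbb C$ be a set with finite complement on which Step 1 holds and polynomial triples span all balanced triples. By polarization,
\begin{equation}
(v_1,v_2')_B=(v_2,v_1')_B
\label{eqsym}
\end{equation}
also holds for triples balanced at different points of $\Omega$. It extends to the linear span $\Gamma\subset\mathcal H\oplus\mathcal H$ of all the pairs $(v_1,v_2)$ obtained at points of $\Omega$.

Since $\mathcal H=G_2(\zeta)\oplus G_3(\zeta)$, every $v_1\in G_1(\zeta)$ belongs to a balanced triple. By Eq.~(\ref{eqspan}), the first components of $\Gamma$ fill $\mathcal H$. If $(0,v_2)\in\Gamma$, Eq.~(\ref{eqsym}) then gives $v_2=0$. So $\Gamma$ is the graph of a linear operator $S$, and for $\zeta\in\Omega$,
\begin{equation}
SG_1(\zeta)\subset G_2(\zeta),\qquad(I+S)G_1(\zeta)\subset G_3(\zeta).
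\label{eqS}
\end{equation}
By Eq.~(\ref{eqsym}), $S$ is self-adjoint for $(\cdot,\cdot)_B$. In particular, it has a real eigenvalue $t$.

\emph{Step 3: the contradiction.} Identify $\mathcal H$ with $\mathbb C^2\otimes\mathbb C^k$ through $V_1$. By Eq.~(\ref{eqS}), both $V_2S$ and $V_3(I+S)$ preserve $\phi_\zeta\otimes\mathbb C^k$ for all $\zeta\in\Omega$. The blocks of such an operator satisfy
\begin{equation*}
X_{10}+\zeta X_{11}=\zeta(X_{00}+\zeta X_{01})
\end{equation*}
for infinitely many $\zeta$, so it has the form $I\otimes X$. As $V_2$ and $V_3$ are unitary, $S^\dagger S$ and $(I+S)^\dagger(I+S)$ have this form too. So do $S+S^\dagger$ and, because $t$ is real, $(S-t)^\dagger(S-t)$.

The eigenspace of $S$ for $t$ is therefore $\mathbb C^2\otimes\mathcal F$ with $\mathcal F\ne0$. For $\zeta\in\Omega$ it contains a nonzero $v\in G_1(\zeta)$. By Eq.~(\ref{eqS}), $tv\in G_1(\zeta)\cap G_2(\zeta)$ and $(1+t)v\in G_1(\zeta)\cap G_3(\zeta)$. Step 1 makes both vectors zero, which is impossible.
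\end{proof}

\begin{proof}[Proof of Theorem~\ref{thtwo}(b)]
Suppose that four messages suffice with $s>0$. Here $D=2$. If $r_m=2$, then by Eq.~(\ref{eqkill}) the message $m$ occurs for only finitely many targets. If $r_m=1$, then $\Lambda_m$ is unitary by Lemma~\ref{lemunitary}. Equation~(\ref{eqsum}) thus gives Eq.~(\ref{eqhull}), with the unitary messages alone, for all but finitely many $\bm n$. By continuity it holds for all $\bm n$. Repeating a rotation if necessary, we have four rotations with $\pm s\bm z\in P(\bm n)$ for every $\bm n$.

Put $\bm c_m=R_m^T\bm z$. Since $\max_m\bm c_m\cdot\bm n\ge s>0$ for every $\bm n$, at least three of these vectors are distinct, say $\bm c_1,\bm c_2,\bm c_3$. For horizontal $\bm u=(u_1,u_2,0)$, consider the binary cubic form
\begin{equation*}
f(\bm u)=\det(R_1^T\bm u,R_2^T\bm u,R_3^T\bm u).
\end{equation*}
The complex vectors $\bm\xi_m=R_m^T(1,i,0)$ lie on the smooth projective conic $\bm\xi\cdot\bm\xi=0$. For $m=1,2,3$ they are pairwise nonproportional, because $\operatorname{Re}\bm\xi_m\times\operatorname{Im}\bm\xi_m=\bm c_m$. A line meets the conic in at most two points, so $f(1,i,0)\ne0$. Hence $f$ vanishes at only finitely many real horizontal unit vectors.

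The signed volume of the tetrahedron with vertices $R_m\bm n$ is a continuous odd function of $\bm n$. It has a zero on every great circle, and so has infinitely many zeros. At each zero, $P(\bm n)$ lies in a plane that contains $\pm s\bm z$. This plane passes through the origin and has a horizontal unit normal $\bm u$. Thus $\bm n\cdot R_m^T\bm u=0$ for all $m$, and $f(\bm u)=0$.

Some $\bm u$ must therefore serve two linearly independent zeros. Let $\bm n_0$ be a unit vector orthogonal to both. Then $R_m^T\bm u=\pm\bm n_0$, that is, $R_m\bm n_0=\pm\bm u$, for every $m$. So $P(\bm n_0)$ lies in the horizontal plane and does not contain $s\bm z$, a contradiction.
\end{proof}

\end{document}
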